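\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sharp kinetic and orthonormal Strichartz inequalities]{Sharp Strichartz inequalities for kinetic transport and for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all non-endpoint Strichartz inequalities for the kinetic transport equation have extremizers, and that nonnegative extremizing sequences are precompact modulo symmetry. In every dimension we find the best constant and all extremizers when the time exponent is at least the space exponent. We also find the best constant in the Strichartz inequality for orthonormal systems when the density is measured in $L^2_x$. The compactness argument builds on Biswas's mixed norm version of the Lorentz space method of Christ.
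\end{abstract}

\maketitle

\section{Introduction}

In \cite{Biswas}, Biswas showed that Christ's Lorentz space method for localizing near extremizers still works when one of the two norms is mixed. In this way he obtained extremizers for the X-ray transform restricted to the moment curve. Here we apply the idea to the sharp form of the Strichartz inequalities for the kinetic transport equation. We prove that extremizers exist for all admissible exponents, and in a large part of the range we use their existence to identify them. As far as we know, a sharp constant was previously available for just one of the mixed norm inequalities in this family, and for none of their quantum counterparts with nontrivial exponents.

Let $d\ge1$. The solution of $\partial_tF+v\cdot\nabla_xF=0$ with initial value $f(x,v)$ has spatial density
$$
\rho f(t,x):=\int_{\R^d}f(x-tv,v)\,dv,\qquad (t,x)\in\R\times\R^d .
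$$
The adjoint of $\rho$ is the space-time X-ray transform
$$
Xg(x,v):=\int_\R g(t,x+tv)\,dt,\qquad (x,v)\in\R^{2d}.
$$
Castella and Perthame \cite{CP} and Keel and Tao \cite{KT} proved that
\begin{equation}\label{E:str}
\|\rho f\|_{L^q_tL^p_x}\le A_m\|f\|_{L^a},\qquad
(q,p,a)=\Big(\frac md,\frac m{m-2},\frac m{m-1}\Big),\quad d+1<m<\infty .
\end{equation}
The inequality fails at the endpoint $m=d+1$ \cite{BBGL}, and at $m=\infty$ it is the conservation of mass. We let $A_m$ denote the best constant. By duality, it is also the best constant in
\begin{equation}\label{E:dual}
\|Xg\|_{L^m}\le A_m\|g\|_{L^s_tL^r_x},\qquad r:=\frac m2,\quad s:=\frac m{m-d}.
\end{equation}
An extremizer of either inequality is a nonzero function giving equality. An extremizing sequence is a sequence of functions of norm one along which the left side tends to $A_m$.

The norms are unmixed only when $m=d+2$. In that case \eqref{E:dual} is the endpoint inequality for the X-ray transform on $\R^{1+d}$, whose sharp form is due to Christ, Drouot and Flock.

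\begin{theorem}[\cite{ChristRadon,Drouot,Flock}]\label{T:known}
Let $m=d+2$. The extremizers of \eqref{E:dual} are the nonzero multiples of the functions $1/Q(1,t,x)$, where $Q$ is a positive definite quadratic form on $\R^{d+2}$.
\end{theorem}

This theorem depends on rearrangement and on invariance under the full projective group. For other $m$ only a subgroup acts, which we now describe. Extend $g$ to the function
$$
G(\theta_0,\theta_1,x):=\theta_0^{-2}g(\theta_1/\theta_0,x/\theta_0)
$$
on $\R^2\times\R^d$, and regard $z=(x,v)$ as a $d\times2$ matrix. Let $\cG$ be the group of matrices
$$
L=\begin{pmatrix}S&0\\ Z&D\end{pmatrix},\qquad S\in GL_2(\R),\quad D\in GL_d(\R),\quad Z\in\R^{d\times2}.
$$
The map $z\mapsto L\cdot z:=(Z+Dz)S^{-1}$ has Jacobian $J_L:=|\det D|^2|\det S|^{-d}$. Put
$$
L^*g(t,x):=|\det S|^{1/s}|\det D|^{1/r}\,G\big(L(1,t,x)\big),\qquad L^\sharp f(z):=J_L^{1/a}f(L\cdot z).
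$$
If $\phi$ is even and homogeneous of degree $-2$ on $\R^2$, then a fractional linear change of variables gives $\int\phi(S(1,t))\,dt=|\det S|^{-1}\int\phi(1,t)\,dt$. Applying this to $\|G(\theta,\cdot)\|_{L^r}^s$ and to $G(\theta,z\theta)$, we find
\begin{equation}\label{E:sym}
\|L^*g\|_{L^s_tL^r_x}=\|g\|_{L^s_tL^r_x},\qquad X(L^*g)(z)=J_L^{1/m}\,Xg(L\cdot z).
\end{equation}
So $L^*$ and $L^\sharp$ are isometries which together preserve $\int f\,Xg$. We call them symmetries.

We have two results on \eqref{E:str}. The first covers the whole range.

\begin{theorem}\label{T:exist}
Let $d\ge1$ and $d+1<m<\infty$. Then \eqref{E:str} and \eqref{E:dual} have extremizers. Every nonnegative extremizing sequence for either inequality has a subsequence which, after applying symmetries, converges in norm to an extremizer.
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $d\ge1$ and $d+2\le m<\infty$, that is, $1<p\le q$. Then
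\begin{equation}\label{E:const}
A_m^m=\pi^d\,\frac{\Gamma(\frac m2)\,\Gamma(\frac{m-d-1}2)}{\Gamma(\frac{m-1}2)\,\Gamma(\frac{m-d}2)} .
\end{equation}
The extremizers of \eqref{E:dual} are the functions $c/Q(1,t,x)$, with $c\in\C\setminus\{0\}$ and $Q$ a positive definite quadratic form on $\R^{d+2}$. The extremizers of \eqref{E:str} are the functions $cL^\sharp f_0$, with $c\in\C\setminus\{0\}$, $L\in\cG$ and
$$
f_0(x,v):=\big((1+|x|^2)(1+|v|^2)-(x\cdot v)^2\big)^{-\frac{m-1}2}.
$$
\end{theorem}

The quantum counterpart of \eqref{E:str} is the inequality
\begin{equation}\label{E:ons}
\Big\|\sum_j\nu_j|e^{it\Delta}\phi_j|^2\Big\|_{L^q_tL^p_x}\le C\|\nu\|_{\ell^a}
\end{equation}
for orthonormal systems $(\phi_j)$ in $L^2(\R^d)$. It holds for the exponents in \eqref{E:str}, by work of Frank, Lewin, Lieb and Seiringer \cite{FLLS} for $m\ge d+2$ and of Frank and Sabin \cite{FS} for $m>d+1$. The value $p=2$ occurs in this range exactly when $d\le2$.

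\begin{theorem}\label{T:ons}
For every orthonormal system $(\phi_j)$ in $L^2(\R^d)$ and every nonzero $\nu\in\ell^{4/3}$,
\begin{align*}
\Big\|\sum_j\nu_j|e^{it\Delta}\phi_j|^2\Big\|_{L^4_tL^2_x}&<\pi^{-1/4}\|\nu\|_{\ell^{4/3}}\qquad\text{if }d=1,\\
\Big\|\sum_j\nu_j|e^{it\Delta}\phi_j|^2\Big\|_{L^2_{t,x}}&<8^{-1/4}\|\nu\|_{\ell^{4/3}}\qquad\text{if }d=2 .
\end{align*}
Neither constant can be lowered.
\end{theorem}

We leave two questions open. For $d+1<m<d+2$ we prove that extremizers exist but do not identify them; there we know only that the right side of \eqref{E:const} is a lower bound for $A_m^m$. We also do not determine the best constant in \eqref{E:ons} for $p\ne2$.

\textbf{Earlier work on these inequalities:}
Apart from Theorem~\ref{T:known}, the one case of Theorem~\ref{T:sharp} that we can trace in the literature is $(d,m)=(1,4)$. It is a planar instance of the affine Hardy--Littlewood--Sobolev inequality of Haddad and Ludwig \cite{HL}. Sharp inequalities for $k$-plane transforms go back to Baernstein and Loss \cite{BL}, and their links with Strichartz estimates are explored in \cite{BBI,BBFGI}. Precompactness for averages over the paraboloid, which is equivalent to the case $(d,m)=(1,3)$ of Theorem~\ref{T:exist}, is due to Christ \cite{ChristQuasi,ChristExt}. The operator in \cite{Biswas} uses a one-parameter family of directions, whereas $X$ uses almost all of them.

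For a single function, the best constants in the two cases of Theorem~\ref{T:ons} are $2^{-1/2}$ \cite{BBCH,Carneiro} and $1/2$ \cite{Foschi,HZ}, and Gaussians attain them. For some other mixed norms Gaussians are now known not to be extremal \cite{GNO}. Work on \eqref{E:ons} has concentrated on the admissible exponents; see \cite{BHLNS} and the recent papers \cite{HT,GHT} on the endpoint and critical cases. A semiclassical limit shows that \eqref{E:ons} implies \eqref{E:str} \cite{BHLNS}. Theorem~\ref{T:ons} says that for $p=2$ this limit gives the best constant, and that no system attains it.

\section{An overview of the proof}

Section~\ref{S:exist} states two localization results, Propositions~\ref{P:loc} and~\ref{P:ball}, and deduces Theorem~\ref{T:exist} from them. Section~\ref{S:prelim} collects some elementary tools. One of them is the convexity inequality which, as in \cite{Biswas}, compensates for the failure of a mixed norm to be additive over disjoint sets.

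Sections~\ref{S:lorentz} and~\ref{S:loc} follow the strategy of \cite{ChristExt,Biswas}. We cut $g$ into dyadic pieces with controlled $t$-fibers and show that their contributions are summable to a power less than one. This Lorentz type gain forces a single piece to carry a fixed share of $\|Xg\|_m$. It is used twice, first to select a time interval and then to select a height. In Section~\ref{S:ball} the method of refinements shows that a fixed share of the selected piece lies in a paraball, which for $X$ is a slanted cylinder over an ellipsoid.

In Section~\ref{S:sharp} we identify the extremizers from the second variation, following the scheme used by Frank and Lieb \cite{FL1,FL2} for the Hardy--Littlewood--Sobolev inequality. Our test functions are the entries of the projection onto the vector $(1,t,x)$. As $(t,x)$ runs along a line this vector stays in a plane, so the average of the projections has rank at most two. This forces equality in the second variation, and the equality case is a first order differential system that can be solved explicitly.

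Section~\ref{S:ons} proves Theorem~\ref{T:ons} by a majorant argument. It uses Theorem~\ref{T:sharp} only at $m=4$, where one could instead quote \cite{HL} for $d=1$ and \cite{Drouot} for $d=2$.

\subsection{Notation}
Implicit constants depend on $d$ and $m$, and on any parameter shown as a subscript. All functions and sets are taken to be Borel. We write $\|g\|:=\|g\|_{L^s_tL^r_x}$ and
$$
\omega(t):=\|g(t,\cdot)\|_{L^r},\qquad g_t(z):=g(t,x+tv),\qquad \cX(E,F):=\int_EX\chi_F .
$$
The fiber of $F\subset\R^{1+d}$ over $t$ is $F^t$. We put $\jt:=(1+t^2)^{1/2}$ and
$$
g_0(t,x):=(1+t^2+|x|^2)^{-1},
$$
which belongs to $L^s_tL^r_x$. Since $1<r,s<\infty$, this space is uniformly convex and reflexive.

\section{Proof of Theorem~\ref{T:exist}: Existence and precompactness}\label{S:exist}

Call $E\subset\R^{2d}$ and $F\subset[0,1]\times\R^d$ a \emph{$\Lambda$-normalized pair} if
$$
|E|\le\Lambda,\qquad \sup_t|F^t|\le\Lambda,\qquad \cX(E,F)\ge\Lambda^{-1}.
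$$
Such a pair is quasiextremal, in the sense that $\cX(E,F)\gtrsim_\Lambda\|\chi_E\|_a\|\chi_F\|$. A \emph{paraball of radius $R$} is a set
\begin{equation}\label{E:ball}
\{(t,x_0+tv_0+Dx):0\le t\le1,\ |x|\le R\},\qquad |\det D|=1 .
\end{equation}

\begin{proposition}[Localization in time and height]\label{P:loc}
For every $\eps>0$ there is $\Lambda<\infty$ with the following property. If $g\ge0$, $\|g\|=1$ and $\|Xg\|_m\ge\eps$, then there are $L\in\cG$ and a $\Lambda$-normalized pair $(E,F)$ such that $L^*g\ge\Lambda^{-1}$ on $F$.
\end{proposition}

\begin{proposition}[Localization to a paraball]\label{P:ball}
For every $\Lambda<\infty$ there is $R<\infty$ such that, for every $\Lambda$-normalized pair $(E,F)$, some paraball $B$ of radius $R$ satisfies $|F\cap B|\ge R^{-1}$.
\end{proposition}

We take these propositions and the lemmas of Section~\ref{S:prelim} for granted for now.

\begin{proof}[Proof of Theorem~\ref{T:exist}]
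Let $(g_n)_{n\ge1}$ be a nonnegative extremizing sequence for \eqref{E:dual}. Composition with the affine map in \eqref{E:ball} is a symmetry. By the two propositions, we may therefore assume that the integral of $g_n$ over one fixed compact set is bounded below. Along a subsequence, $g_n\rightharpoonup g$ weakly, with $0<\|g\|\le1$.

For each integer $k\ge1$, split $g_n=g_n^k+h_n^k$, where $g_n^k:=g_n\chi_{\{g_n\le kg_0\}}$. Passing to a diagonal subsequence, we have $g_n^k\rightharpoonup g^k$ for every $k$, and $0\le g^k\le g^{k+1}\le g$. If $K$ is compact, then $|K\cap\{g_n>kg_0\}|\lesssim_K1/k$, and $(g_n)$ is bounded in $L^{\min(r,s)}(K)$. Hence $\int_Kh_n^k\to0$ as $k\to\infty$, uniformly in $n$. It follows that $g^k$ increases to $g$, and so $\|g-g^k\|\to0$.

By Lemma~\ref{L:compact}, $Xg_n^k\to Xg^k$ in $L^m$ for each $k$. Write $N:=Xg$ and $H_n^k:=Xh_n^k$. Since $Xg^k\le N$,
\begin{align*}
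A_m^m&\le\limsup_n\int(N+H_n^k)^m\\
&\le\int N^m+\limsup_n\int\Big[(H_n^k)^m+CN^{m-1}H_n^k+CN(H_n^k)^{m-1}\Big].
\end{align*}
As $n\to\infty$, the integral $\int N^{m-1}H_n^k$ tends to $\int N^{m-1}X(g-g^k)$, which tends to zero as $k\to\infty$. The last term is then negligible as well, because H\"older's inequality gives
$$
\int N(H_n^k)^{m-1}\le\Big(\int N^{m-1}H_n^k\Big)^{\frac1{m-1}}\Big(\int(H_n^k)^m\Big)^{\frac{m-2}{m-1}} .
$$
Let $b:=\max(r,s)$. Lemma~\ref{L:disjoint} and weak lower semicontinuity give $\limsup_n\|h_n^k\|^b\le1-\|g^k\|^b$. Letting $k\to\infty$, we arrive at
$$
1\le(\|g\|^b)^{m/b}+(1-\|g\|^b)^{m/b}.
$$
The hypothesis $m>d+1$ says that $b<m$. Since $g\ne0$, we conclude that $\|g\|=1$. By uniform convexity $g_n\to g$ in norm, and $g$ is an extremizer.

Now let $(f_n)$ be a nonnegative extremizing sequence for \eqref{E:str}. Choose $g_n\ge0$ with $\|g_n\|=1$ and $\int f_nXg_n=\|\rho f_n\|_{L^q_tL^p_x}$. Then $(g_n)$ is extremizing for \eqref{E:dual}. After applying symmetries to both sequences and passing to a subsequence, $g_n\to g$. Hence $\int f_nXg\to A_m=\|Xg\|_m$. Uniform convexity of $L^a$ gives $f_n\to(Xg/A_m)^{m-1}$ in norm, and the limit is an extremizer of \eqref{E:str}.
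\end{proof}

\section{Preliminaries}\label{S:prelim}

A line is determined by its positions at two times $t\ne t'$. For nonnegative $\phi,\psi$ this gives
\begin{equation}\label{E:two}
\int_{\R^{2d}}\phi(x+tv)\,\psi(x+t'v)\,dx\,dv=|t-t'|^{-d}\int\phi\int\psi .
\end{equation}

\begin{lemma}\label{L:disjoint}
If $g_1g_2=0$ and $b=\max(r,s)$, then $\|g_1\|^b+\|g_2\|^b\le\|g_1+g_2\|^b$.
\end{lemma}

\begin{proof}
The fiber norms of $g_1+g_2$, $g_1$ and $g_2$ satisfy $\omega^r=\omega_1^r+\omega_2^r$. If $s\ge r$, integrate the inequality $\omega^s\ge\omega_1^s+\omega_2^s$. If $s<r$, apply the reverse Minkowski inequality in $L^{s/r}_t$.
\end{proof}

The next lemma is a form of velocity averaging \cite{GLPS}.

\begin{lemma}\label{L:compact}
If $|h_n|\le g_0$ and $h_n\rightharpoonup0$ in $L^s_tL^r_x$, then $\|Xh_n\|_m\to0$.
\end{lemma}

\begin{proof}
The norm of $g_0$ outside a large ball is small. By \eqref{E:dual} we may therefore assume that the $h_n$ have a common compact support. Since $|Xh_n|\le Xg_0\in L^m$, it suffices to prove that $Xh_n\to0$ in $L^2(\R^d\times\{|v|\le R\})$ for each $R$.

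The Fourier transform of $Xh_n$ in $x$ is $\widehat{h_n}(-v\cdot\xi,\xi)$. Integrating first in the component of $v$ along $\xi$, we get
$$
\int_{|\xi|>M}\int_{|v|\le R}|\widehat{h_n}(-v\cdot\xi,\xi)|^2\,dv\,d\xi\lesssim_RM^{-1}\|h_n\|_2^2 .
$$
The integral over $|\xi|\le M$ tends to zero, because $\widehat{h_n}$ is uniformly bounded and tends to zero pointwise.
\end{proof}

The following sublevel estimate is essentially due to Gressman \cite{Gressman}.

\begin{lemma}\label{L:det}
Let $\nu$ be an absolutely continuous measure on $\R^n$ of mass at most one, and let $R,\delta>0$. Suppose that
$$
\nu^{\otimes n}\{(w_1,\dots,w_n):|\det(w_1,\dots,w_n)|\le R\}\ge\delta .
$$
Then some rectangular box $K$ centered at the origin has $|K|=2^nR$ and $\nu(K)\ge\delta/n!$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, and we use induction. By symmetry, the part of the set on which $|w_1|=\max_i|w_i|$ has measure at least $\delta/n$. Fix $w_1\ne0$ for which the section of this part has measure at least $\delta/n$. Restrict $\nu$ to $\{|w|\le|w_1|\}$ and project it orthogonally to $w_1^\perp$. The resulting measure satisfies the hypothesis in dimension $n-1$, with $R/|w_1|$ and $\delta/n$ in place of $R$ and $\delta$. If $K'$ is the corresponding box, take $K=K'+[-1,1]w_1$.
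\end{proof}

\section{Lorentz type estimates}\label{S:lorentz}

Let $g\ge0$, $\|g\|=1$ and $N:=Xg$. Pairs of points on a common line are counted by the measure
$$
d\sigma:=N(z)^{m-2}g_t(z)g_{t'}(z)\,dz\,dt\,dt',
$$
which has total mass $\int N^m\le A_m^m$. Our first bound on $\sigma$ is a version of the $TT^*$ argument of \cite{KT}.

\begin{lemma}\label{L:kernel}
Let $\lambda:=d/(m-1)\in(0,1)$ and $1/\beta:=1-\lambda/2$, so that $1<\beta<2$. There is $h\ge0$ with $\|h\|_{L^\beta(\R)}\lesssim1$ such that
$$
\int N^{m-2}g_tg_{t'}\,dz\le|t-t'|^{-\lambda}h(t)h(t')\qquad\text{for almost every }(t,t').
$$
\end{lemma}

\begin{proof}
Put $\alpha:=\frac{m-2}{2(m-1)}$. Then $1-2\alpha=\frac1{m-1}$ and $r(1-2\alpha)=1-\alpha$, so
$$
N^{m-2}g_tg_{t'}=(N^{m-1}g_t)^\alpha\,(N^{m-1}g_{t'})^\alpha\,(g_t^rg_{t'}^r)^{1-2\alpha}.
$$
Let $\mu(t):=\int N^{m-1}g_t\,dz$. By H\"older's inequality and \eqref{E:two}, the bound holds with $h:=\mu^\alpha\omega^{1-\alpha}$. Finally, $\|\mu\|_1\le A_m^m$, $\|\omega\|_s=1$ and $\alpha+(1-\alpha)/s=1/\beta$.
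\end{proof}

For dyadic intervals of equal length, write $I\sim I'$ if $I$ and $I'$ are not adjacent but their parents are. The squares $I\times I'$ with $I\sim I'$ partition $\R^2$ up to a null set. Each $I$ has at most three partners $I'$. Their distance from $I$ is at least $|I|$, and $I\cup I'$ lies in an interval of length $4|I|$. Put $\sigma(I,I'):=\sigma(\R^{2d}\times I\times I')$.

\begin{proposition}\label{P:lorentz}
If $\beta<\gamma<2$, then $\sum_{I\sim I'}\sigma(I,I')^{\gamma/2}\lesssim_\gamma1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:kernel}, $\sigma(I,I')\le c_Ic_{I'}$, where $c_I:=|I|^{1/\beta-1}\int_Ih$. So it suffices to show that $\sum_Ic_I^\gamma\lesssim1$. We argue as in \cite{BV}. Let $c_I'$ and $c_I''$ be the contributions to $c_I$ of the sets where $h\le|I|^{-1/\beta}$ and $h>|I|^{-1/\beta}$. By Jensen's inequality,
$$
\sum_I(c_I')^\gamma\le\int h^\gamma\sum_{2^j\le h^{-\beta}}2^{j(\gamma/\beta-1)}\lesssim\int h^\beta\lesssim1 .
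$$
For the other part,
$$
\sum_Ic_I''=\int h\sum_{2^j>h^{-\beta}}2^{j(1/\beta-1)}\lesssim\int h^\beta\lesssim1,
$$
and $\ell^1\subset\ell^\gamma$.
\end{proof}

\section{Proof of Proposition~\ref{P:loc}: Localization in time and height}\label{S:loc}

\begin{proof}[Proof of Proposition~\ref{P:loc}]
We have $\sum_{I\sim I'}\sigma(I,I')\ge\eps^m$. Since $\gamma/2<1$ in Proposition~\ref{P:lorentz}, some pair satisfies $\sigma(I,I')\ge\delta$, where $\delta>0$ depends only on $\eps$, $d$ and $m$. By \eqref{E:sym}, the symmetry $g\mapsto\ell^{1/s}g(t_0+\ell t,x)$ acts on $\sigma$ by a change of variables. We may thus assume that $I,I'\subset[0,1]$ and that their distance is at least $1/4$.

Let $M,K\ge1$. We remove three subsets from $\R^{2d}\times I\times I'$.

The first is the set where $\max(\omega(t),\omega(t'))>M$. Since $|\{\omega>M\}|\le M^{-s}$, Lemma~\ref{L:kernel} and H\"older's inequality bound its $\sigma$-measure by $CM^{-s/\beta'}$.

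The second is the set where $\min(g_t,g_{t'})<N/M$. Since $|I|,|I'|\le1$ and $\int g_t\,dt=N$, its measure is at most $2M^{-1}\int N^m$.

The third consists of the remaining points where $g_tg_{t'}>KN^2$. There the density of $\sigma$ is at most $K^{1-r}g_t^rg_{t'}^r$. By \eqref{E:two}, the measure of this set is at most $4^dK^{1-r}M^m$.

Choose $M$ and then $K$ so large, in terms of $\delta$, that the remaining set $\Omega$ has $\sigma(\Omega)\ge\delta/2$. On $\Omega$, both $g_t$ and $g_{t'}$ lie between $N/M$ and $KMN$. Thus only comparable heights of $g$ interact there.

For $j\in\Z$, let
\begin{align*}
E_j&:=\{z:2^j\le N(z)<2^{j+1}\},\\
F_j&:=\{(t,x):0\le t\le1,\ \omega(t)\le M,\ 2^j/M\le g(t,x)\le2^{j+1}KM\},
\end{align*}
and $\sigma_j:=\sigma(\Omega\cap\{z\in E_j\})$. On $\Omega\cap\{z\in E_j\}$ the density of $\sigma$ is $\lesssim_\eps2^{jm}$, and the points $(t,x+tv)$ and $(t',x+t'v)$ both lie in $F_j$. Hence, using \eqref{E:two} for the second inequality,
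\begin{equation}\label{E:sigmaj}
\sigma_j\lesssim_\eps2^{jm}\cX(E_j,F_j),\qquad \sigma_j\lesssim_\eps(2^{jr}|F_j|)^2 .
\end{equation}
The sets $F_j$ have overlap $O_\eps(1)$, so
$$
\sum_j\sigma_j^{1/2}\lesssim_\eps\sum_j2^{jr}|F_j|\lesssim_\eps\int_{[0,1]\cap\{\omega\le M\}}\omega^r\,dt\le M^r .
$$
On the other hand, $\sum_j\sigma_j\ge\delta/2$. Therefore $\sigma_j\gtrsim_\eps1$ for some $j$.

The symmetry $g\mapsto2^{-j}g(t,2^{-jr/d}x)$ preserves $\omega$ and reduces us to $j=0$. Then $|E_0|\le A_m^m$ and $g\ge1/M$ on $F_0$. By Chebyshev's inequality, $|F_0^t|\le M^m$ for every $t$. By \eqref{E:sigmaj}, $\cX(E_0,F_0)\gtrsim_\eps1$. So $(E_0,F_0)$ is the required pair.
\end{proof}

\section{Proof of Proposition~\ref{P:ball}: Quasiextremal pairs and paraballs}\label{S:ball}

\begin{proof}[Proof of Proposition~\ref{P:ball}]
Implicit constants in this proof may depend on $\Lambda$. Put $n:=d+1$ and $\eta:=(4n\Lambda^2)^{-1}$, and note that $|F|\le\Lambda$. We use Christ's method of refinements \cite{ChristCCC}. Starting from $E_0:=E$ and $F_0:=F$, define
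$$
E_j:=\{z\in E_{j-1}:X\chi_{F_{j-1}}(z)\ge\eta\},\qquad F_j:=\{y\in F_{j-1}:\rho\chi_{E_j}(y)\ge\eta\}
$$
for $1\le j\le n$. Each of these $2n$ steps lowers $\cX$ by at most $\eta\Lambda$. Hence $F_n\ne\emptyset$.

Let $J:=\{\lambda\in\R:|\lambda|\le4/\eta,\ |1-\lambda|\ge\eta/4\}$. We claim that
\begin{equation}\label{E:chord}
\big|\{(w,\lambda)\in F\times J:(1-\lambda)y+\lambda w\in F_{j-1}\}\big|\gtrsim1\qquad\text{for all }y\in F_j .
\end{equation}
Indeed, for a set of $v$ of measure at least $\eta$, the set
$$
T_v:=\{\tau:y+\tau(1,v)\in F_{j-1}\}\subset[-1,1]
$$
has measure at least $\eta$. The triples $(v,\tau,\tau')$ with $\tau,\tau'\in T_v$, $|\tau|\ge\eta/4$ and $|\tau-\tau'|\ge\eta/4$ therefore form a set of measure at least $\eta^3/4$. The map
$$
(v,\tau,\tau')\mapsto\big(y+\tau(1,v),\ \tau'/\tau\big)
$$
sends these triples into the set in \eqref{E:chord}. It is injective and has Jacobian $|\tau|^{d-1}\gtrsim1$. This proves the claim.

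Fix $y_0\in F_n$. For $\mathbf w\in F^n$ and $\boldsymbol\lambda\in J^n$, define $y_i:=(1-\lambda_i)y_{i-1}+\lambda_iw_i$, and let $\Omega_{\mathbf w}:=\{\boldsymbol\lambda\in J^n:y_n\in F\}$. Applying \eqref{E:chord} $n$ times gives $\int_{F^n}|\Omega_{\mathbf w}|\,d\mathbf w\gtrsim1$. Since $|F|$ and $|J|$ are bounded, $|\Omega_{\mathbf w}|\gtrsim1$ for all $\mathbf w$ in a subset of $F^n$ of measure $\gtrsim1$. Now
$$
y_n-y_0=\sum_{i=1}^nb_i(w_i-y_0),\qquad b_i:=\lambda_i\prod_{j>i}(1-\lambda_j).
$$
The map $\boldsymbol\lambda\mapsto(b_1,\dots,b_n)$ is triangular and injective on $J^n$, with Jacobian $\prod_j|1-\lambda_j|^{j-1}\gtrsim1$. Consequently
$$
|F|\gtrsim|\Omega_{\mathbf w}|\,|\det(w_1-y_0,\dots,w_n-y_0)| .
$$
So this determinant is $O(1)$ on a subset of $F^n$ of measure $\gtrsim1$.

Apply Lemma~\ref{L:det} to the measure $\Lambda^{-1}\chi_{F-y_0}\,dw$. We obtain a box
$$
K=\Big\{\sum_{i=0}^dc_ie_i:|c_i|\le1\Big\}\qquad\text{with}\qquad 0<|K|\lesssim1,\quad |F\cap(y_0+K)|\gtrsim1 .
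$$
The fibers of $F$ have measure at most $\Lambda$, so the projection of $K$ to the $t$-axis has length $\gtrsim1$. After relabeling, $e_0=\ell(1,v_0)$ with $|\ell|\gtrsim1$. For $i\ge1$ write $e_i=a_ie_0+(0,e_i')$. The matrix $D_0$ with columns $e_i'$ satisfies $0<|\det D_0|=2^{-n}|K|/|\ell|\lesssim1$, and
$$
y_0+K\subset y_0+\R(1,v_0)+\{0\}\times D_0[-1,1]^d .
$$
Hence $F\cap(y_0+K)$ lies in a paraball of radius $O(1)$, with $D:=|\det D_0|^{-1/d}D_0$.
\end{proof}

\section{Proof of Theorem~\ref{T:sharp}: Identification of the extremizers}\label{S:sharp}

Let $g\ge0$ be an extremizer of \eqref{E:dual} with $\|g\|=1$, and let $N:=Xg$. Regard $(t,z)$ as a random variable with law
$$
A_m^{-m}N(z)^{m-1}g_t(z)\,dz\,dt .
$$
A bounded function $\psi$ on $\R^{1+d}$ becomes a random variable when evaluated at $(t,x+tv)$, and then $\E[\psi|z]=X(g\psi)/N$.

\begin{lemma}\label{L:second}
For every bounded real $\psi$,
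\begin{equation}\label{E:second}
(m-1)\Var\big(\E[\psi|z]\big)\le(r-1)\Var(\psi)-(r-s)\Var\big(\E[\psi|t]\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation for the probability measure $g^r\omega^{s-r}\,dx\,dt$ on $\{\omega>0\}\times\R^d$. For small real $\eps$, inequality \eqref{E:dual} applied to $g(1+\eps\psi)$ reads
$$
\Big(\E\big(1+\eps\E[\psi|z]\big)^m\Big)^{1/m}\le\Big(\E'\big(\E'[(1+\eps\psi)^r|t]\big)^{s/r}\Big)^{1/s}.
$$
Both sides are smooth in $\eps$ and equal $1$ at $\eps=0$. The first order terms give $\E\psi=\E'\psi$ for all $\psi$, so we may drop the primes. Subtract a constant to make $\E\psi=0$. The coefficient of $\eps^2/2$ is then $(m-1)\E(\E[\psi|z])^2$ on the left, and $(r-1)\E\psi^2+(s-r)\E(\E[\psi|t])^2$ on the right.
\end{proof}

The next lemma takes the place of the center of mass condition in \cite{FL1,FL2}. It is a triangular variant of a normalization of Tyler \cite{Tyler} and Forster \cite{Forster}.

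\begin{lemma}\label{L:iso}
Let $Y$ be a random unit vector in $\R^n$ that lies in any given proper subspace with probability zero. Let $\lambda_1,\dots,\lambda_n>0$ have sum one. Then there is an invertible lower triangular matrix $L$ such that $u:=LY/|LY|$ satisfies $\E[uu^T]=\diag(\lambda_1,\dots,\lambda_n)$.
\end{lemma}

\begin{proof}
On lower triangular matrices with positive diagonal, consider the continuous function
$$
\Psi(L):=\E\log|LY|-\sum_i\lambda_i\log L_{ii}.
$$
It is invariant under positive scalar multiples, so let $L$ have operator norm one. Then $L_{ii}\le1$ and $|LY|\ge\det L$. Also $|LY|\ge|e\cdot Y|$ for some unit vector $e$ depending on $L$.

Put $\eta:=\frac12\min_i\lambda_i$. By compactness of the sphere, there is $\delta\in(0,1)$ such that $|e\cdot Y|\le\delta$ has probability at most $\eta$ for every unit vector $e$. Hence
$$
\Psi(L)\ge\log\delta+\eta\log\det L-2\eta\log\det L .
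$$
The right side tends to $+\infty$ as $\det L\to0$, so $\Psi$ has a minimizer $L$. For lower triangular $H$, differentiate $\Psi((I+\eps H)L)$ at $\eps=0$. This gives $\E[u^THu]=\sum_i\lambda_iH_{ii}$, which determines the symmetric matrix $\E[uu^T]$ as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By Theorem~\ref{T:exist} nonnegative extremizers exist. Let $g$ be any of them, normalized as above. Put $\kappa:=m-d\ge2$, and let $u:=y/|y|$ with $y:=(1,t,x+tv)\in\R^{d+2}$. The point $(t,x+tv)$ has an absolutely continuous law, so Lemma~\ref{L:iso} applies to $u$. Invertible lower triangular matrices belong to $\cG$. By \eqref{E:sym}, replacing $g$ by $(L^{-1})^*g$ replaces the law of $\pm u$ by that of $\pm Lu/|Lu|$. We may therefore assume that
\begin{equation}\label{E:norm}
\bar U:=\E[uu^T]=\frac1m\diag\Big(\frac\kappa2,\frac\kappa2,1,\dots,1\Big).
\end{equation}
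We give matrices the Hilbert--Schmidt norm. Then $|uu^T|=1$ and $|\bar U|^2=(\kappa^2+2d)/(2m^2)$.

Let $M(z):=\E[uu^T|z]$ and $U(t):=\E[uu^T|t]$. Summing \eqref{E:second} over the entries of $uu^T$ gives
\begin{equation}\label{E:trace}
(m-1)\big(\E|M|^2-|\bar U|^2\big)\le\Big(\frac m2-1\Big)\big(1-|\bar U|^2\big)-(r-s)\,\E|U-\bar U|^2 .
\end{equation}

We bound the last expectation from below. The unit vector $e(t):=\jt^{-1}(-t,1,0)$ is orthogonal to $u$. Thus $e^TUe=0$, while $e^T\bar Ue=\kappa/(2m)$. Let $\Pi$ be the orthogonal projection onto the first two coordinates. Since $\E U=\bar U$,
$$
\E\big\langle U-\bar U,\ ee^T-\tfrac12\Pi\big\rangle=-\frac\kappa{2m},\qquad\big|ee^T-\tfrac12\Pi\big|^2=\frac12 .
$$
By the Cauchy--Schwarz inequality, $\E|U-\bar U|^2\ge\kappa^2/(2m^2)$.

Now $r-s=m(\kappa-2)/(2\kappa)$ is nonnegative. This is the only place where we need $m\ge d+2$. So \eqref{E:trace} yields
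$$
(m-1)\,\E|M|^2\le\frac m2-1+\frac{\kappa^2+2d}{4m}-\frac{\kappa(\kappa-2)}{4m}=\frac{m-1}2 ,
$$
that is, $\E|M|^2\le\frac12$.

Let $P_z$ be the orthogonal projection onto the plane spanned by $(1,0,x)$ and $(0,1,v)$. This plane contains $u$ for every $t$. Hence $\langle M(z),P_z\rangle=1$, and
$$
|M(z)|^2=\tfrac12+\big|M(z)-\tfrac12P_z\big|^2 .
$$
We conclude that
\begin{equation}\label{E:rigid}
M(z)=\tfrac12P_z\qquad\text{for almost every $z$ with $N(z)>0$.}
\end{equation}

Next we solve \eqref{E:rigid}. Let
$$
\Theta(z):=\begin{pmatrix}1+|x|^2&x\cdot v\\ x\cdot v&1+|v|^2\end{pmatrix},\qquad \cD:=\det\Theta,\qquad H_j:=X(t^jg_0g)\quad(j=0,1,2).
$$
Since $|H_j|\le N$, these functions are locally integrable. For fixed $t$, any function of $x+tv$ is annihilated by $\nabla_v-t\nabla_x$. As in John's equations \cite{John}, it follows that
\begin{equation}\label{E:john}
\nabla_vH_0=\nabla_xH_1,\qquad\nabla_vH_1=\nabla_xH_2
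\end{equation}
in the sense of distributions. The upper left $2\times2$ block of $P_z$ is $\Theta^{-1}$, and that of $NM$ is $(H_{i+j})_{i,j=0,1}$. With $w:=N/(2\cD)$, identity \eqref{E:rigid} therefore gives
$$
H_0=(1+|v|^2)w,\qquad H_1=-(x\cdot v)w,\qquad H_2=(1+|x|^2)w .
$$
These identities also hold where $N=0$. Substituting them in \eqref{E:john}, and writing $z_i:=(x_i,v_i)^T$, we obtain
$$
\Theta\,\nabla_{z_i}w=-3w\,z_i,\qquad1\le i\le d .
$$
Since $\Theta=I+\sum_iz_iz_i^T$, we have $\nabla_{z_i}\log\cD=2\Theta^{-1}z_i$. So the distribution $w\cD^{3/2}$ has zero gradient. Thus $N$ is a multiple of $\cD^{-1/2}$, and $N^{m-1}$ is a multiple of $f_0=\cD^{-(m-1)/2}$.

To recover $g$, we compute $\rho f_0$. For $\alpha>d$ put
$$
c_\alpha:=\int_{\R^d}(1+|x|^2)^{-\alpha/2}\,dx=\pi^{d/2}\,\frac{\Gamma(\frac{\alpha-d}2)}{\Gamma(\frac\alpha2)} .
$$
Fix $y=(1,t,x)$. Then $\cD(x-tv,v)$ is the Gram determinant of $y$ and $(0,1,v)$. It equals $|y|^2|\zeta|^2$, where $\zeta$ is the projection of $(0,1,v)$ to $y^\perp$. The affine map $v\mapsto\zeta$ has Jacobian $\jt/|y|$. Its image is the $d$-plane $\{\zeta\in y^\perp:\zeta\cdot e(t)=\jt^{-1}\}$. Hence
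\begin{equation}\label{E:rhof}
\rho f_0=|y|^{1-m}\,\frac{|y|}{\jt}\,c_{m-1}\jt^{m-1-d}=c_{m-1}\jt^{\kappa-2}g_0^{r-1}.
\end{equation}
The fiber norm $\omega_0$ of $g_0$ satisfies $\omega_0^r=c_m\jt^{-\kappa}$ and $\omega_0^s=c_m^{s/r}\jt^{-2}$. So $\rho f_0$ is a multiple of $g_0^{r-1}\omega_0^{s-r}$. This means that $g_0/\|g_0\|$ maximizes $\int h\,\rho f_0$ over $\|h\|\le1$. The same is true of $g$, because
$$
\int h\,\rho(N^{m-1})=\int N^{m-1}Xh\le A_m^m=\int g\,\rho(N^{m-1}).
$$
By strict convexity, $g=g_0/\|g_0\|$.

In particular $g_0$ is an extremizer. Direct integration gives $Xg_0=\pi\cD^{-1/2}$, so by \eqref{E:rhof},
$$
\|Xg_0\|_m^m=\pi^{m-1}\int g_0\,\rho f_0=\pi^mc_{m-1}c_m,\qquad\|g_0\|^m=\pi^{m-d}c_m^2 .
$$
The quotient is \eqref{E:const}. This last computation is valid for all $m>d+1$.

We have shown that the nonnegative extremizers of \eqref{E:dual} are the positive multiples of the functions $L^*g_0$, $L\in\cG$. These are the functions $1/Q(1,t,x)$, since every positive definite form can be written as $|Ly|^2$ with $L$ lower triangular.

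If $g$ is a complex extremizer, then $|g|$ is an extremizer and $|Xg|=X|g|$ almost everywhere. So $g/|g|$ is constant on almost every line. By \eqref{E:two} it takes equal values at almost every pair of points, and is therefore constant. Finally, by duality and the case of equality in H\"older's inequality, the extremizers of \eqref{E:str} are the nonzero multiples of $(XL^*g_0)^{m-1}=\pi^{m-1}L^\sharp f_0$.
\end{proof}

\section{Proof of Theorem~\ref{T:ons}: Orthonormal systems}\label{S:ons}

In this section $d\in\{1,2\}$ and $m=4$, so that $r=2$. By \eqref{E:const}, $A_4^4$ equals $4$ for $d=1$ and $2\pi^2$ for $d=2$. The constants in Theorem~\ref{T:ons} are thus
$$
C_d:=(4\pi)^{-d/4}A_4 .
$$
As in \cite{FLLS}, we work with the operators
$$
T_V:=\int_\R e^{-it\Delta}V(t,\cdot)e^{it\Delta}\,dt
$$
and their norms in the Schatten class $\mathfrak S^4$. We use the majorant principle for even exponents, which goes back to Hardy and Littlewood; see \cite{Simon} for trace ideals. Even Schatten norms of such operators are compared with norms of X-ray transforms in \cite{BBGNO}, in connection with Mizohata--Takeuchi inequalities.

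\begin{proof}[Proof of Theorem~\ref{T:ons}]
For $\zeta=(\xi,\eta)\in\R^{2d}$, define the unitary operator $W(\zeta)\phi(x):=e^{i\xi\cdot(x+\eta)}\phi(x+2\eta)$. Direct calculation gives
$$
e^{-it\Delta}e^{i\xi\cdot x}e^{it\Delta}=W(\xi,t\xi),\qquad W(\zeta)W(\zeta')=e^{i(\eta\cdot\xi'-\xi\cdot\eta')}W(\zeta+\zeta').
$$
For $K\in L^1\cap L^2(\R^{2d})$, Plancherel's theorem applied to the integral kernel gives
\begin{equation}\label{E:HS}
\Big\|\int K(\zeta)W(\zeta)\,d\zeta\Big\|_{\mathfrak S^2}^2=\pi^d\|K\|_2^2 .
\end{equation}

Let $V\in L^s_tL^2_x$ be real and nonzero, and write $V(t,x)=\int e^{i\xi\cdot x}\Phi(t,\xi)\,d\xi$. For a bounded function $b$ of $(t_1,\xi_1,t_2,\xi_2)$, let $K[\Phi,b]$ be the density of the image of the measure
$$
b\,\Phi(t_1,\xi_1)\Phi(t_2,\xi_2)\,dt_1\,d\xi_1\,dt_2\,d\xi_2
$$
under the map to $(\xi_1+\xi_2,\ t_1\xi_1+t_2\xi_2)$. This density is defined when $\Phi\in L^1$, and also when $\Phi,b\ge0$, because the map is invertible in $(\xi_1,\xi_2)$ for $t_1\ne t_2$. Put $\varphi:=(t_1-t_2)\,\xi_1\cdot\xi_2$.

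Suppose first that $\Phi\in L^1$. Then $T_V=\iint\Phi(t,\xi)W(\xi,t\xi)\,d\xi\,dt$ is bounded and self-adjoint. Exchanging the two pairs of variables changes the sign of $\varphi$, so
\begin{equation}\label{E:squares}
T_V^2=\int K[\Phi,\cos\varphi](\zeta)\,W(\zeta)\,d\zeta,\qquad XV(z)^2=\int K[\Phi,1](\zeta)\,e^{i\zeta\cdot z}\,d\zeta .
\end{equation}
Let $\widetilde V$ be obtained from $V$ by replacing $\Phi$ with $|\Phi|$. Since $r=2$, we have $\|\widetilde V\|=\|V\|$. By the second identity in \eqref{E:squares},
\begin{equation}\label{E:major}
\pi^d\big\|K[|\Phi|,1]\big\|_2^2=(4\pi)^{-d}\|X\widetilde V\|_4^4\le C_d^4\|V\|^4 .
\end{equation}

For general $V$, let $V_R$ correspond to the integrable function $\Phi\chi_{\{|t|+|\xi|\le R\}}$. Then $V_R$ is real and $V_R\to V$ in norm. By monotone convergence, the left side of \eqref{E:major} is still at most $C_d^4\|V\|^4$. Combining this with \eqref{E:HS} and \eqref{E:squares}, we get
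\begin{equation}\label{E:strict}
\sup_R\|T_{V_R}\|_{\mathfrak S^4}^4\le\pi^d\big\|K[|\Phi|,|\cos\varphi|]\big\|_2^2<\pi^d\big\|K[|\Phi|,1]\big\|_2^2\le C_d^4\|V\|^4 .
\end{equation}
The middle inequality is strict because $|\cos\varphi|<1$ almost everywhere.

To prove the inequalities in the theorem we may assume $\nu_j\ge0$. By \eqref{E:ons}, the density $\varrho:=\sum_j\nu_j|e^{it\Delta}\phi_j|^2$ belongs to $L^q_tL^2_x$. Choose a real $V$ with $\|V\|=1$ and $\int V\varrho=\|\varrho\|_{L^q_tL^2_x}$. By H\"older's inequality for Schatten classes and \eqref{E:strict},
$$
\|\varrho\|_{L^q_tL^2_x}=\lim_{R\to\infty}\sum_j\nu_j\langle\phi_j,T_{V_R}\phi_j\rangle\le\|\nu\|_{\ell^{4/3}}\sup_R\|T_{V_R}\|_{\mathfrak S^4}<C_d\|\nu\|_{\ell^{4/3}} .
$$

It remains to see that $C_d$ cannot be lowered. Let $\Phi$ now correspond to $g_0$. Since $g_0(t,\cdot)$ is a superposition of centered Gaussians, $\Phi\ge0$ and $\iint\Phi=\int g_0(t,0)\,dt=\pi$. Put $V^\eps(t,x):=g_0(t,\eps x)$. Rescaling \eqref{E:squares} gives
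$$
\frac{\|T_{V^\eps}\|_{\mathfrak S^4}^4}{\|V^\eps\|^4}=\frac{\pi^d\|K[\Phi,\cos(\eps^2\varphi)]\|_2^2}{\|g_0\|^4}.
$$
As $\eps\to0$, the functions $K[\Phi,\cos(\eps^2\varphi)]$ converge to $K[\Phi,1]$ in $L^1$. They are dominated by $K[\Phi,1]\in L^2$, so they also converge in $L^2$. The quotient therefore tends to
$$
(4\pi)^{-d}\,\|Xg_0\|_4^4/\|g_0\|^4=C_d^4 .
$$
Take for $(\phi_j)$ an orthonormal basis of eigenfunctions of $T_{V^\eps}$, and for $\nu_j$ the cubes of the eigenvalues. Then $\int V^\eps\varrho=\|T_{V^\eps}\|_{\mathfrak S^4}\|\nu\|_{\ell^{4/3}}$. Any admissible constant in \eqref{E:ons} is thus at least $\|T_{V^\eps}\|_{\mathfrak S^4}/\|V^\eps\|$, and hence at least $C_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
A.~Baernstein II and M.~Loss.
\newblock Some conjectures about $L^p$ norms of $k$-plane transforms.
\newblock {\em Rend. Sem. Mat. Fis. Milano}, 67:9--26, 1997.

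\bibitem{BV}
P.~B\'egout and A.~Vargas.
\newblock Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation.
\newblock {\em Trans. Amer. Math. Soc.}, 359:5257--5282, 2007.

\bibitem{BBCH}
J.~Bennett, N.~Bez, A.~Carbery, and D.~Hundertmark.
\newblock Heat-flow monotonicity of Strichartz norms.
\newblock {\em Anal. PDE}, 2:147--158, 2009.

\bibitem{BBFGI}
J.~Bennett, N.~Bez, T.~C. Flock, S.~Guti\'errez, and M.~Iliopoulou.
\newblock A sharp $k$-plane Strichartz inequality for the Schr\"odinger equation.
\newblock {\em Trans. Amer. Math. Soc.}, 370:5617--5633, 2018.

\bibitem{BBGL}
J.~Bennett, N.~Bez, S.~Guti\'errez, and S.~Lee.
\newblock On the Strichartz estimates for the kinetic transport equation.
\newblock {\em Comm. Partial Differential Equations}, 39:1821--1826, 2014.

\bibitem{BBGNO}
J.~Bennett, N.~Bez, S.~Guti\'errez, S.~Nakamura, and I.~Oliveira.
\newblock Mizohata--Takeuchi inequalities for orthonormal systems.
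\newblock {\em J. Lond. Math. Soc.}

\bibitem{BBI}
J.~Bennett, N.~Bez, and M.~Iliopoulou.
\newblock Flow monotonicity and Strichartz inequalities.
\newblock {\em Int. Math. Res. Not.}, 2015(19):9415--9437, 2015.

\bibitem{BHLNS}
N.~Bez, Y.~Hong, S.~Lee, S.~Nakamura, and Y.~Sawano.
\newblock On the Strichartz estimates for orthonormal systems of initial data with regularity.
\newblock {\em Adv. Math.}, 354:106736, 2019.

\bibitem{Biswas}
C.~Biswas.
\newblock Compactness of a restricted X-ray transform.
\newblock arXiv preprint, 2020.

\bibitem{Carneiro}
E.~Carneiro.
\newblock A sharp inequality for the Strichartz norm.
\newblock {\em Int. Math. Res. Not.}, 2009(16):3127--3145, 2009.

\bibitem{CP}
F.~Castella and B.~Perthame.
\newblock Estimations de Strichartz pour les \'equations de transport cin\'etique.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 322:535--540, 1996.

\bibitem{ChristCCC}
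M.~Christ.
\newblock Convolution, curvature, and combinatorics: a case study.
\newblock {\em Internat. Math. Res. Notices}, 1998(19):1033--1048, 1998.

\bibitem{ChristExt}
M.~Christ.
\newblock On extremals for a Radon-like transform.
\newblock arXiv:1106.0728, 2011.

\bibitem{ChristQuasi}
M.~Christ.
\newblock Quasiextremals for a Radon-like transform.
\newblock arXiv:1106.0722, 2011.

\bibitem{ChristRadon}
M.~Christ.
\newblock Extremizers of a Radon transform inequality.
\newblock In {\em Advances in analysis: the legacy of Elias M. Stein}, pages 84--107. Princeton Univ. Press, 2014.

\bibitem{Drouot}
A.~Drouot.
\newblock Sharp constant for a $k$-plane transform inequality.
\newblock {\em Anal. PDE}, 7:1237--1252, 2014.

\bibitem{Flock}
T.~C. Flock.
\newblock Uniqueness of extremizers for an endpoint inequality of the $k$-plane transform.
\newblock {\em J. Geom. Anal.}, 26:570--602, 2016.

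\bibitem{Forster}
J.~Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock {\em J. Comput. System Sci.}, 65:612--625, 2002.

\bibitem{Foschi}
D.~Foschi.
\newblock Maximizers for the Strichartz inequality.
\newblock {\em J. Eur. Math. Soc.}, 9:739--774, 2007.

\bibitem{FLLS}
R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer.
\newblock Strichartz inequality for orthonormal functions.
\newblock {\em J. Eur. Math. Soc.}, 16:1507--1526, 2014.

\bibitem{FL1}
R.~L. Frank and E.~H. Lieb.
\newblock A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality.
\newblock In {\em Spectral theory, function spaces and inequalities}, pages 55--67. Birkh\"auser, 2012.

\bibitem{FL2}
R.~L. Frank and E.~H. Lieb.
\newblock Sharp constants in several inequalities on the Heisenberg group.
\newblock {\em Ann. of Math. (2)}, 176:349--381, 2012.

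\bibitem{FS}
R.~L. Frank and J.~Sabin.
\newblock Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates.
\newblock {\em Amer. J. Math.}, 139:1649--1691, 2017.

\bibitem{GLPS}
F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis.
\newblock Regularity of the moments of the solution of a transport equation.
\newblock {\em J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{GNO}
F.~Gon\c{c}alves, G.~Negro, and D.~Oliveira e Silva.
\newblock Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation.
\newblock arXiv:2609.11644, 2026.

\bibitem{GHT}
Y.~Gong, S.~Hadama, and S.~Toyoshima.
\newblock Sharp orthonormal Strichartz estimates for the Schr\"odinger equation in all remaining cases.
\newblock arXiv:2611.23797, 2026.

\bibitem{Gressman}
P.~T. Gressman.
\newblock On multilinear determinant functionals.
\newblock {\em Proc. Amer. Math. Soc.}, 139:2473--2484, 2011.

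\bibitem{HT}
S.~Hadama and S.~Toyoshima.
\newblock Endpoint orthonormal Strichartz estimates.
\newblock arXiv:2608.21823, 2026.

\bibitem{HL}
J.~Haddad and M.~Ludwig.
\newblock Affine Hardy--Littlewood--Sobolev inequalities.
\newblock arXiv:2212.12194, 2022.

\bibitem{HZ}
D.~Hundertmark and V.~Zharnitsky.
\newblock On sharp Strichartz inequalities in low dimensions.
\newblock {\em Int. Math. Res. Not.}, Art. ID 34080, 2006.

\bibitem{John}
F.~John.
\newblock The ultrahyperbolic differential equation with four independent variables.
\newblock {\em Duke Math. J.}, 4:300--322, 1938.

\bibitem{KT}
M.~Keel and T.~Tao.
\newblock Endpoint Strichartz estimates.
\newblock {\em Amer. J. Math.}, 120:955--980, 1998.

\bibitem{Simon}
B.~Simon.
\newblock {\em Trace ideals and their applications}.
\newblock Second edition, Amer. Math. Soc., 2005.

\bibitem{Tyler}
D.~E. Tyler.
\newblock A distribution-free $M$-estimator of multivariate scatter.
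\newblock {\em Ann. Statist.}, 15:234--251, 1987.

\end{thebibliography}

\end{document}
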